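\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CAT}{\mathrm{CAT}(-1)}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Rank One Symmetric Spaces, CAT($-1$) Spaces and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho$ be a nonelementary action of an arbitrary group on real hyperbolic $n$-space. We prove that every action on a complete $\CAT$ space with the same marked length spectrum contains an equivariant isometric copy of the convex hull of the limit set of $\rho$. No discreteness, finite generation or finite covolume is assumed. For irreducible actions on the other rank one symmetric spaces we prove rigidity when the second space is a real, complex or quaternionic hyperbolic space of any dimension, finite or infinite. The last section shows that for general $\CAT$ targets the statement fails for every rank one symmetric space other than the real ones.
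\end{abstract}

\section{Introduction}

For $F=\R,\mathbb C,\mathbb H$, give $F^n\oplus F$ a Hermitian form $(\,,)$ of signature $(n,1)$. The negative lines form the hyperbolic space $H^n_F$, with
\[
\cosh^2 d(x,y)=\frac{|(x,y)|^2}{(x,x)(y,y)} .
\]
Replacing $F^n$ by a Hilbert space gives the hyperbolic spaces of infinite dimension. Throughout, $Y$ denotes either $H^n_F$ with $2\le n<\infty$ or the Cayley plane $H^2_{\mathbb O}$. These are the rank one symmetric spaces of noncompact type, scaled so that the largest sectional curvature is $-1$. Let $L=KAN$ be an Iwasawa decomposition of the identity component of the isometry group of $Y$, and let $MAN$ be the stabilizer of a point $\infty\in\partial Y$. The group $M$ is $SO(n-1)$, $U(n-1)$, $Sp(n-1)\cdot Sp(1)$ or $Spin(7)$, so it is connected.

Let $\rho$ be an isometric action of a group $G$ on a complete $\CAT$ space. Its \emph{marked length spectrum} is the function $\ell_\rho(g)=\inf_x d(x,\rho(g)x)$. If $\ell_\rho(g)>0$, then $g$ is \emph{hyperbolic}, with attracting and repelling points $g^+,g^-$. The action is \emph{nonelementary} if two hyperbolic elements have no common fixed point. We write $\Lambda_\rho$ for the limit set and $C_\rho$ for its closed convex hull. A nonelementary action on a hyperbolic space is \emph{irreducible} if it preserves no proper closed totally geodesic subspace. Equivalently, $\Lambda_\rho$ lies in the boundary of no such subspace.

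Kim \cite{K1,K2} proved that irreducible actions on rank one symmetric spaces are determined by their marked length spectra. Dal'Bo and Kim \cite{DK} extended this to Zariski dense subgroups in any rank. Duchesne and Simon \cite{DS} extended it to real hyperbolic spaces of infinite dimension. Over $\mathbb C$, Monod \cite[Remark 4.5]{Mn} observed that lengths are not enough in infinite dimension, and Ruiz Stolowicz \cite{RS} recovered rigidity by assuming that the Cartan invariants also agree. In all these results both spaces are symmetric.

For an arbitrary $\CAT$ space $X$ the basic result is Bourdon's \cite{B2}: a M\"obius embedding of the whole of $\partial Y$ in $\partial X$ extends to an isometric embedding of $Y$. This gives rigidity when $\Lambda_\rho=\partial Y$, for instance for lattices. See Biswas \cite{Bi} for approximate extensions between general spaces. Bourdon's argument uses circles in $\partial Y$, and a limit set need not contain any.

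We ask whether the hypothesis $\Lambda_\rho=\partial Y$ can be dropped. Suppose that $\rho$ is a nonelementary action on $Y$, that $\sigma$ is an action on a complete $\CAT$ space $X$, and that $\ell_\rho=\ell_\sigma$. Must $C_\rho$ embed equivariantly and isometrically in $X$? The answer is as follows.
\begin{itemize}
\item It is always yes if $Y=H^n_\R$ (Theorem \ref{real}).
\item It is yes for every $Y$ and every irreducible $\rho$ if $X$ is a hyperbolic space of any dimension (Theorem \ref{infinite}). So the hypothesis on Cartan invariants in \cite{RS} is unnecessary when one of the two spaces is $H^n_{\mathbb C}$ with $2\le n<\infty$.
\item For every $Y$ other than $H^n_\R$ it is no in general, even for convex cocompact $\rho$ and Riemannian $X$ (Theorem \ref{counter}).
\end{itemize}
In the positive results, the role of circles is played by the directions along which the limit set accumulates at a single point.

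\section{Boundary of a CAT($-1$) space}

Let $X$ be a complete $\CAT$ space. For the standard facts in this section see \cite{B1,BH,DSU}.

A \emph{weight} centred at $\xi\in\partial X$ is a function $E=e^\beta$, where $\beta$ is a Busemann function of $\xi$ with any additive normalization. Thus, along every ray $c$ to $\xi$,
\begin{equation}\label{weight}
E(x)=\lim_{t\to\infty}e^{d(x,c(t))}E(c(t)).
\end{equation}
Isometries act on weights by $gE=E\circ g^{-1}$. If $E,E'$ have distinct centres $\xi,\xi'$, then $EE'$ is constant on the geodesic $(\xi,\xi')$. We denote this constant by $\langle E,E'\rangle$, and we put $\langle E,E'\rangle=0$ if $\xi=\xi'$. The Gromov product extends continuously to $X\cup\partial X$, and
\begin{equation}\label{bourdon}
d_x(\xi,\xi')=e^{-(\xi|\xi')_x}=\Big(\frac{\langle E,E'\rangle}{E(x)E'(x)}\Big)^{1/2}
\end{equation}
is Bourdon's metric on $\partial X$. We need four facts.
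\begin{enumerate}
\item[(a)] If $\xi\ne\xi'$, then $EE'\to\langle E,E'\rangle$ along every ray to $\xi$.
\item[(b)] The Alexandrov angle satisfies $\angle_x(\xi,\xi')\le2\arcsin d_x(\xi,\xi')$.
\item[(c)] Along a unit speed geodesic, $\log E$ has right derivative $-\cos\alpha$, where $\alpha$ is the angle between the geodesic and the ray to $\xi$. This is the first variation formula.
\item[(d)] Along a unit speed geodesic, weights and the functions $\cosh d(x,\cdot)$ satisfy $u''\ge u$ in the comparison sense. So on a complete geodesic, if $e^{-t}u(t)\to A_+$ as $t\to\infty$ and $e^tu(t)\to A_-$ as $t\to-\infty$, then $u(t)\le A_+e^t+A_-e^{-t}$.
\end{enumerate}

Fix a point $\infty\in\partial X$ and a weight $E_\infty$ centred there. For $a\ne\infty$ let $E_a$ be the weight centred at $a$ with $\langle E_a,E_\infty\rangle=1$. Then
\[
\delta(a,b)=\langle E_a,E_b\rangle^{1/2}
\]
is a complete metric on $\partial X\setminus\{\infty\}$. An injection $f$ of a set $\Lambda\subset\partial Y$ into $\partial X$ is \emph{M\"obius} if it preserves the cross ratios
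\[
\frac{\langle E_1,E_3\rangle\langle E_2,E_4\rangle}{\langle E_1,E_4\rangle\langle E_2,E_3\rangle}.
\]
When $\infty\in\Lambda$, this says that $f$ is isometric for the metrics $\delta$, for a suitable weight at $f(\infty)$.

For a hyperbolic space of any dimension, $\delta$ is the Kor\'anyi--Cygan metric (see \cite{K1,CDKR}, and \cite{RS} for infinite dimension). The boundary minus $\infty$ is $\fv\times\fz$, where $\fv$ is a real Hilbert space and $\fz=\operatorname{Im}F$. There is an alternating map $[\,,]:\fv\times\fv\to\fz$ such that the skew operators defined by $J_tz\cdot z'=t\cdot[z,z']$ satisfy $J_t^2=-|t|^2$. For $a=(z_a,t_a)$ and $b=(z_b,t_b)$,
\begin{equation}\label{cygan}
\delta(a,b)^4=|z_a-z_b|^4+\big|t_b-t_a-2[z_a,z_b]\big|^2 .
\end{equation}
The number
\[
\kappa(\infty,a,b)=|z_a-z_b|^2/\delta(a,b)^2
\]
is the cosine of Cartan's angular invariant. It is a continuous function of triples of distinct boundary points, invariant under all isometries.

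On $\partial Y$, the group $N$ acts by left translations, $A$ acts by dilations, and $M$ acts orthogonally on $\fv$. The action of $M$ on the unit sphere of $\fv$ is transitive, except for $Y=H^2_\R$, where this sphere is $\{\pm1\}$.

\section{Action of isometries on the limit set}

Let $\Gamma$ be an irreducible group of isometries of $Y$ with limit set $\Lambda$. The finite index subgroup $\Gamma_0=\Gamma\cap L$ has the same limit set, and it is Zariski dense in $L$. To recall why, let $H$ be the identity component of its Zariski closure. Being nonelementary, $H$ has trivial unipotent radical. By \cite{Ms} it is stable under a Cartan involution, so it has a totally geodesic orbit. The boundary of this orbit contains $\Lambda$, so the orbit is $Y$. The Lie algebra of $H$ then contains the $(-1)$-eigenspace of the involution, which generates the Lie algebra of $L$.

Guivarc'h and Raugi \cite{GR} proved that, for a Zariski dense subgroup of $L$, every minimal closed invariant subset of the compact space $L/AN$ projects onto the limit set and is invariant under the right action of the identity component of $M$ (see also \cite[\S5]{Da}). Since $M$ is connected,
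\begin{equation}\label{minimal}
\Gamma_0\text{ acts minimally on }\{gAN:\ g\infty\in\Lambda\}.
\end{equation}

\begin{lemma}\label{directions}
Let $Y=H^n_\R$. There is a point of $\Lambda$ such that, in the upper half-space model with this point at $\infty$, the following holds.
\begin{itemize}
\item[$(*)$] Every unit vector of $\R^{n-1}$ is a limit of $a_k/|a_k|$ with $a_k\in\Lambda$ and $|a_k|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
If $n=2$, take a point of the uncountable set $\Lambda$ which is not an endpoint of a complementary arc.

Let $n\ge3$ and regard $\partial Y$ as the unit sphere of $\R^n$. Let $S$ be the restriction to $\Lambda$ of its unit tangent bundle. By \eqref{minimal}, $\Gamma_0$ acts minimally on $S$. Let $T_j$ be the open set of $(\xi,e)\in S$ for which some $b\in\Lambda$ satisfies
\[
0<|b-\xi|<1/j,\qquad \Big|\frac{b-\xi}{|b-\xi|}-e\Big|<1/j ,
\]
and let $T=\bigcap_jT_j$. This is the set of limits of secant directions of $\Lambda$. It is invariant, since M\"obius transformations are $C^1$. It is nonempty, since $\Lambda$ has no isolated point. So $T$ is a dense $G_\delta$ in $S$. By the Kuratowski--Ulam theorem, $T$ is dense in the fibre over some $\xi\in\Lambda$. It is also closed in each fibre, so it contains that fibre. An inversion centred at $\xi$ gives $(*)$.
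\end{proof}

\section{Marked length spectrum determines the convex hull}

We first pass from lengths to cross ratios. The idea is due to Otal \cite{Ot}, and versions of the next lemma are in \cite{B2,K1,K2,DS}. We include a proof because our actions and spaces need not be proper.

\begin{lemma}\label{mobius}
Let $\rho$ be a nonelementary action of $G$ on $Y$, and let $\sigma$ be an action of $G$ on a complete $\CAT$ space $X$ with $\ell_\sigma=\ell_\rho$. Then there is an equivariant M\"obius map $f:\Lambda_\rho\to\partial X$.
\end{lemma}

\begin{proof}
Fix $a\in G$ of length $\ell>0$. In either space, choose $o$ on the axis of $a$ and weights $E^\pm$ centred at $a^\pm$ with $E^\pm(o)=1$. Then $\langle E^-,E^+\rangle=1$ and $aE^\pm=e^{\pm\ell}E^\pm$. We claim that for all $g,h\in G$,
\begin{align}
\lim_{k\to\infty}e^{\ell(a^kg)-k\ell}&=\langle E^-,gE^+\rangle,\label{first}\\
\lim_{k\to\infty}e^{-k\ell}\langle E^-,ga^{-k}hE^+\rangle&=\langle E^-,gE^-\rangle\langle E^+,hE^+\rangle.\label{second}
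\end{align}

Put $w_k=a^kg$. Then $w_ko\to a^+$, $w_k^{-1}o\to g^{-1}a^-$ and $e^{d(o,w_ko)-k\ell}\to E^-(go)$. Every hyperbolic isometry $w$ satisfies
\[
2(w^-|w^{-1}o)_o=d(o,wo)+\ell(w),\qquad 2(w^-|wo)_o=d(o,wo)-\ell(w).
\]
Along the hyperbolic $w_k$, the first identity gives $w_k^-\to g^{-1}a^-$. The second then gives
\[
e^{\ell(w_k)-k\ell}\to E^-(go)\,d_o(g^{-1}a^-,a^+)^2=\langle E^-,gE^+\rangle .
\]
An isometry $w$ is hyperbolic as soon as $d(o,wo)-2(wo|w^{-1}o)_o$ exceeds a universal constant. So if infinitely many $w_k$ are not hyperbolic, then $g^{-1}a^-=a^+$, and along those $k$ both sides of \eqref{first} are $0$. This proves \eqref{first}.

If $ha^+=a^+$, both sides of \eqref{second} are $0$. Otherwise the centres of $a^{-k}hE^+$ tend to $a^-$, and \eqref{bourdon} gives
\[
\frac{\langle g^{-1}E^-,a^{-k}hE^+\rangle}{\langle E^+,a^{-k}hE^+\rangle}\to\langle g^{-1}E^-,E^-\rangle .
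\]
The denominator equals $e^{k\ell}\langle E^+,hE^+\rangle$, which proves \eqref{second}.

The right side of \eqref{second} is therefore the same for $\rho$ and $\sigma$. Choose $g$ with $\rho(g)a^-\ne a^-$. Since $\langle E^+,hE^+\rangle$ is not identically zero for $\rho$, this function of $h$ is the same in both spaces up to a positive factor. After rescaling $E^+$ in $X$, all the pairings $\langle hE^+,h'E^+\rangle$ agree. So $\rho(h)a^+\mapsto\sigma(h)a^+$ is a well defined equivariant M\"obius map on a dense subset of $\Lambda_\rho$. It is isometric for the complete metrics $\delta$ based at $a^+$, so it extends to $\Lambda_\rho$.
\end{proof}

The main step is the following extension of the real case of Bourdon's theorem. It involves no group. We use the Kirszbraun theorem of Lang and Schroeder \cite{LS}: a $1$-Lipschitz map from any subset of $H^n_\R$ to a complete $\CAT$ space has a $1$-Lipschitz extension to $H^n_\R$.

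\begin{proposition}\label{extension}
Let $\Lambda\subset\partial H^n_\R$ be a closed set which contains $\infty$ and satisfies $(*)$, and let $C$ be its closed convex hull. Let $X$ be a complete $\CAT$ space. Then every M\"obius map $f:\Lambda\to\partial X$ is induced by a unique isometric embedding $\Phi:C\to X$.
\end{proposition}

\begin{proof}
Write points of $H^n_\R$ as $P=(p,y)$ with $p\in\R^{n-1}$ and $y>0$. The normalized weights are
\[
E^0_\infty(P)=\frac1y,\qquad E^0_a(P)=\frac{|p-a|^2+y^2}{y}.
\]
For $a\in\Lambda$ choose weights $E_a$ on $X$, centred at $f(a)$, with the same pairings. So $\langle E_a,E_\infty\rangle=1$ and $\langle E_a,E_b\rangle=|a-b|^2$ for finite $a,b$. Call $\eta=1/E_\infty$ the height in $X$.

\medskip\noindent\emph{Step 1. A $1$-Lipschitz map.}
For finite $a\in\Lambda$ let $c_a(y)$ be the point of height $y$ on the geodesic $(f(a),f(\infty))$. Then $\log y$ is an arclength parameter and $E_a(c_a(y))=y$. By \eqref{weight}, (a) and (d),
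\[
E_b(c_a(y))\le y+\frac{|a-b|^2}{y},\qquad
\cosh d(x,c_b(y'))\le\frac12\Big(y'E_\infty(x)+\frac{E_b(x)}{y'}\Big).
\]
Taking $x=c_a(y)$ gives
\[
\cosh d(c_a(y),c_b(y'))\le\frac{y^2+y'^2+|a-b|^2}{2yy'}=\cosh d\big((a,y),(b,y')\big).
\]
So $(a,y)\mapsto c_a(y)$ is $1$-Lipschitz on the union of the vertical lines over $\Lambda$. Extend it to a $1$-Lipschitz map $\Phi:H^n_\R\to X$. Applying \eqref{weight} along the vertical lines, we get
\begin{equation}\label{below}
E_a\circ\Phi\le E^0_a\qquad(a\in\Lambda).
\end{equation}
Let
\[
W=\{P=(p,y):\ \eta(\Phi(P))=y\}.
\]
This set is closed and contains the vertical lines over $\Lambda$. We will show that $W$ is convex and that $\Phi$ is isometric on it.

\medskip\noindent\emph{Step 2. Points of $\Phi(W)$ have horizontal coordinates.}
For $x\in X$ and finite $a\in\Lambda$ put $R_x(a)=(\eta(x)E_a(x))^{1/2}$. By \eqref{bourdon},
\begin{equation}\label{dx}
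d_x(f(a),f(\infty))=\frac{\eta(x)}{R_x(a)},\qquad d_x(f(a),f(b))=\frac{\eta(x)|a-b|}{R_x(a)R_x(b)} .
\end{equation}
The triangle inequality for $d_x$ therefore gives $|a-b|\le R_x(a)+R_x(b)$.

Let $P=(p,y)\in W$ and $x=\Phi(P)$. We claim that
\begin{equation}\label{pinch}
|a-p|\le R_x(a)\le(|a-p|^2+y^2)^{1/2}.
\end{equation}
The upper bound is \eqref{below}. Using it at $b$, we obtain
\[
R_x(a)\ge|a-b|-(|b-p|^2+y^2)^{1/2}.
\]
By $(*)$ we can let $b\to\infty$ in $\Lambda$ in the direction of $p-a$. The right side then tends to $|a-p|$, which proves \eqref{pinch}. In particular, if $a_k\to\infty$ in $\Lambda$ and $a_k/|a_k|\to e$, then
\begin{equation}\label{coordinate}
R_x(a_k)=|a_k|-e\cdot p+o(1).
\end{equation}

\medskip\noindent\emph{Step 3. Projection to a hyperbolic plane.}
Let $P=(p,y)$ and $P'=(p',y')$ lie in $W$. Choose a unit vector $e$ with $p'-p=|p'-p|e$. By $(*)$, choose $a_k\to\infty$ in $\Lambda$ with $a_k/|a_k|\to e$. Let $x(s)$, $0\le s\le D$, be the unit speed geodesic from $\Phi(P)$ to $\Phi(P')$. Put
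\[
\eta(s)=\eta(x(s)),\qquad r_k(s)=R_{x(s)}(a_k),\qquad u_k(s)=-|a_k|\log\frac{r_k(s)}{|a_k|}.
\]
By \eqref{coordinate}, $u_k(0)\to e\cdot p$ and $u_k(D)\to e\cdot p'$.

Let $\alpha(s)$ and $\alpha_k(s)$ be the angles that the geodesic makes at $x(s)$ with the rays to $f(\infty)$ and $f(a_k)$. By (c), for almost every $s$,
\[
\eta'=\eta\cos\alpha,\qquad(\log r_k)'=\tfrac12(\cos\alpha-\cos\alpha_k).
\]
By (b) and \eqref{dx},
\[
|\alpha_k-\alpha|\le\theta_k:=2\arcsin(\eta/r_k).
\]
Now $\log r_k$ is $1$-Lipschitz and $r_k(0)/|a_k|\to1$, so $\theta_k=O(1/|a_k|)$ uniformly in $s$. Hence $(\log r_k)'\to0$, $r_k/|a_k|\to1$ and $|a_k|\theta_k/2\to\eta$, all uniformly. It follows that
\[
|u_k'|\le\frac{|a_k|}2\Big(\theta_k\sin\alpha+\frac{\theta_k^2}2\Big)=\eta\sin\alpha+o(1).
\]
So the curves $s\mapsto(u_k(s),\eta(s))$ in the upper half-plane have hyperbolic speed at most $1+o(1)$. A subsequence converges to a $1$-Lipschitz curve $(u(s),\eta(s))$ from $(e\cdot p,y)$ to $(e\cdot p',y')$.

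By the choice of $e$, these two points are at distance $d(P,P')$. So $D\ge d(P,P')$, and equality holds because $\Phi$ is $1$-Lipschitz. This has two consequences. Let $P(s)$ be the unit speed geodesic from $P$ to $P'$. First, $\Phi(P(s))=x(s)$. Second, the limit curve is a unit speed geodesic, so $\eta(s)$ is the height of $P(s)$. Therefore $P(s)\in W$.

Thus $W$ is convex and $\Phi|_W$ is isometric. The geodesic $(a,b)$ is the limit of the segments from $(a,y)$ to $(b,y)$ as $y\to0$, so $W\supset C$. The values of $\Phi$ on the vertical lines show that $\Phi|_C$ induces $f$.

\medskip\noindent\emph{Step 4. Uniqueness.}
Let $\Phi'$ be any isometric embedding of $C$ inducing $f$. By \eqref{weight}, $E_a\circ\Phi'=m_aE^0_a$ on $C$ for some constants $m_a>0$. Evaluating on the geodesic $(a,b)$ gives $m_am_b=1$ for $a\neq b$. Since $\Lambda$ has at least three points, every $m_a$ is $1$. This determines $\Phi'$ on all geodesics with endpoints in $\Lambda$. The set where two isometric embeddings agree is closed and convex, so $\Phi'=\Phi$ on $C$.
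\end{proof}

\begin{theorem}\label{real}
Let $G$ be any group, $\rho$ a nonelementary action of $G$ on $H^n_\R$ with $n<\infty$, and $\sigma$ an action of $G$ on a complete $\CAT$ space $X$. If $\ell_\rho=\ell_\sigma$, then there is a unique equivariant isometric embedding $C_\rho\to X$. Its image is $C_\sigma$.
\end{theorem}

\begin{proof}
Replacing $H^n_\R$ by the smallest totally geodesic subspace containing $C_\rho$, we may assume that $\rho$ is irreducible. By Lemma \ref{directions} and Proposition \ref{extension}, the map $f$ of Lemma \ref{mobius} is induced by a unique isometric embedding $\Phi:C_\rho\to X$. For each $g$, the embedding $\sigma(g)^{-1}\Phi\rho(g)$ also induces $f$. So $\Phi$ is equivariant.

Any equivariant isometric embedding sends the attracting point of $\rho(g)$ to that of $\sigma(g)$. These points are dense in $\Lambda_\rho$, so all such embeddings induce $f$ and equal $\Phi$. Finally, $\Phi(C_\rho)$ is closed, convex and invariant. Hence $\Lambda_\sigma=f(\Lambda_\rho)$ and $\Phi(C_\rho)=C_\sigma$.
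\end{proof}

\begin{corollary}
Let $V$ be a complete real hyperbolic manifold with nonelementary fundamental group. Let $V'$ be a complete Riemannian manifold of any dimension with sectional curvature at most $-1$. Then every isomorphism $\pi_1V\to\pi_1V'$ preserving translation lengths is induced by an isometry between the convex cores.
\end{corollary}

The curvature bound cannot be relaxed to negative curvature. The closed geodesics of a Schottky manifold can miss an open part of its convex core, and a small change of the metric there changes no length. The hypothesis $n<\infty$ is also needed. For $0<t<1$, Monod and Py \cite{MP} construct an action of the isometry group of $H^n_\R$ on $H^\infty_\R$ with lengths $t\ell$. The $\CAT$ space $(H^n_\R,td)$ has the same lengths, but it contains no triangle of curvature $-1$.

\section{Representations into infinite dimensional hyperbolic spaces}

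\subsection{Background}

We use the finite dimensional theorem in the form given by Dal'Bo and Kim \cite{DK}. Let $L,L'$ be connected semisimple Lie groups with trivial centre and no compact factor. A surjective homomorphism between Zariski dense subgroups of $L$ and $L'$ which preserves translation lengths on the symmetric spaces extends to a continuous isomorphism $L\to L'$.

Our task is to show that an action with the same lengths as a finite dimensional one preserves a finite dimensional subspace. The normalization of $Y$ is essential for this: the example of Monod and Py shows that it fails for $(H^n_\R,td)$ with $t<1$.

\subsection{Lengths determine the dimension}

\begin{theorem}\label{infinite}
Let $\rho$ be an irreducible action of a group $G$ on $Y$. Let $X$ be the Cayley plane, or a real, complex or quaternionic hyperbolic space of any finite or infinite dimension. If $\sigma$ is an action of $G$ on $X$ with $\ell_\sigma=\ell_\rho$, then there is an equivariant isometric embedding $Y\to X$. In particular, if $\sigma$ is irreducible, then $X$ is isometric to $Y$ and the two actions are conjugate.
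\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda_\rho$ and $\Gamma=\rho(G)$, and let $f$ be given by Lemma \ref{mobius}. Steps 1--3 show that $f(\Lambda)$ lies in the boundary of a finite dimensional subspace, so in those steps we assume $\dim X=\infty$.

After conjugating $\rho$, there is a hyperbolic $\gamma\in\Gamma$ with $\gamma^+=\infty$ and $\gamma^-=0$. Choose coordinates on $\partial X\setminus\{f(\infty)\}$ in which $f$ is $\delta$-isometric and $f(0)=0$. Write $c=(z_c,t_c)$ and $f(c)=(Z_c,T_c)$. The set
\[
U=\{b\in\Lambda\setminus\{\infty\}:\ z_b\ne0\}
\]
is open in $\Lambda$. It is nonempty, since $\{z=0\}\cup\{\infty\}$ bounds a proper totally geodesic subspace.

\medskip\noindent\emph{Step 1. Rescaling at $\infty$.}
Fix $b\in U$, and put $b_k=\gamma^kb$ and $R_k=\delta(0,b_k)\to\infty$. Pass to a subsequence along which
\[
z_{b_k}/R_k\to u,\qquad t_{b_k}/R_k^2\to\tau,\qquad Z_{b_k}/R_k\to v\ \text{weakly},\qquad T_{b_k}/R_k^2\to\tau'.
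\]
Since $\kappa$ is invariant, $|z_{b_k}|^2/R_k^2$ and $|Z_{b_k}|^2/R_k^2$ do not depend on $k$. Their values are
\begin{equation}\label{values}
|u|^2=|z_b|^2/\delta(0,b)^2>0\qquad\text{and}\qquad s:=|Z_b|^2/\delta(0,b)^2 .
\end{equation}
We have $|v|^2\le s$ and $|u|^4+|\tau|^2=s^2+|\tau'|^2=1$. So the vectors
\[
u^*=(|u|^2-J_\tau)u,\qquad v^*=(s-J_{\tau'})v
\]
satisfy $|u^*|=|u|$, $|v^*|=|v|$, $u^*\cdot u=|u|^4$ and $v^*\cdot v=s|v|^2$.

For fixed $c\in\Lambda\setminus\{\infty\}$, expanding \eqref{cygan} gives
\[
\delta(b_k,c)^4-\delta(b_k,0)^4=-4\big((|z_{b_k}|^2-J_{t_{b_k}})z_{b_k}\big)\cdot z_c+O(R_k^2).
\]
The same expansion holds in $X$, with the same left side. Dividing by $R_k^3$ and passing to the limit, we get
\begin{equation}\label{linear}
u^*\cdot z_c=v^*\cdot Z_c\qquad\text{for all }c\in\Lambda\setminus\{\infty\}.
\end{equation}
Now put $c=b_k$, divide by $R_k$ and pass to the limit again. This gives $|u|^4=s|v|^2$. As $|v|^2\le s$, we obtain
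\begin{equation}\label{norms}
|u|^4=s|v|^2\qquad\text{and}\qquad|v|\le|u| .
\end{equation}

\medskip\noindent\emph{Step 2. The map $Z_c\mapsto z_c$ is a linear contraction.}
For a unit vector $e$, consider the inequalities
\begin{equation}\label{good}
\Big|\sum\lambda_i\,e\cdot z_{c_i}\Big|^2\le\Big|\sum\lambda_iZ_{c_i}\Big|^2 ,
\end{equation}
where the $c_i$ are finitely many distinct points of $\Lambda\setminus\{\infty\}$ and the $\lambda_i$ are real numbers with sum zero. By \eqref{linear} and \eqref{norms}, they hold for $e_0=u^*/|u^*|$. We show that they hold for every $e$.

Call $g\in L$ \emph{good} if $g\infty\in\Lambda$ and, for all distinct $\xi_i\in\Lambda\setminus\{g\infty\}$ and all $\lambda_i$ with sum zero,
\[
\Big|\sum\lambda_i\,e_0\cdot z_{g^{-1}\xi_i}\Big|^2\le-\sum_{i<j}\lambda_i\lambda_j\,\kappa\big(f(g\infty),f(\xi_i),f(\xi_j)\big)\,\delta(g^{-1}\xi_i,g^{-1}\xi_j)^2 .
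\]
Recall that $|\sum\lambda_iZ_{c_i}|^2=-\sum_{i<j}\lambda_i\lambda_j|Z_{c_i}-Z_{c_j}|^2$. So an element $m\in M$ is good exactly when \eqref{good} holds for $e=me_0$. In particular the identity is good.

The set of good elements is closed, because both sides of the inequality are continuous in $g$. It is invariant under $\Gamma_0$ on the left, because $f$ is equivariant and $\kappa$ is invariant. It is invariant under $AN$ on the right, because $N$ changes neither side and $A$ multiplies both sides by the same factor. By \eqref{minimal}, every $g$ with $g\infty\in\Lambda$ is good. Every unit vector has the form $\pm me_0$ with $m\in M$, so \eqref{good} holds for all $e$.

Since $z_0=0$ and $Z_0=0$, the condition $\sum\lambda_i=0$ can be dropped. Hence there is a real linear map $\Pi$ of norm at most $1$, defined on the closed real span of the $Z_c$, such that $\Pi Z_c=z_c$ for all $c$.

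\medskip\noindent\emph{Step 3. Finite dimension.}
Take any $b\in U$, with $u,v,s$ as in Step 1. Weak continuity gives $\Pi v=u$, so $|u|\le|v|$. By \eqref{norms}, $|v|=|u|$ and $s=|u|^2$. By \eqref{values},
\[
|Z_b|=|z_b|=|\Pi Z_b| .
\]
Since $\Pi$ is a contraction, $Z_b$ is orthogonal to $\ker\Pi$. The orthogonal complement of $\ker\Pi$ in the domain of $\Pi$ is finite dimensional, because $\Pi$ has finite rank. So $f(U)$ lies in the boundary of a finite dimensional hyperbolic subspace of $X$. The action of $\Gamma$ on the compact set $\Lambda$ is minimal, so finitely many translates of $U$ cover $\Lambda$. Hence $f(\Lambda)$ also lies in the boundary of a finite dimensional subspace.

\medskip\noindent\emph{Step 4. Conclusion.}
Let $X'$ be the smallest totally geodesic subspace of $X$ whose boundary contains $f(\Lambda)$. It is a finite dimensional rank one symmetric space, on which $G$ acts irreducibly with lengths $\ell_\sigma$. Let $G_0$ be the normal subgroup of finite index which acts on both $Y$ and $X'$ through the identity components of their isometry groups. By Section 3, both images of $G_0$ are Zariski dense.

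If $\rho(g)=1$, then $\sigma(g)$ fixes $f(\Lambda)$ pointwise, so it is trivial on $X'$. Thus $\rho(g)\mapsto\sigma(g)|_{X'}$ is a well defined surjective homomorphism on $\rho(G_0)$ preserving lengths. By \cite{DK} it extends to an isomorphism of Lie groups. This isomorphism induces a $G_0$-equivariant homothety $\Phi:Y\to X'$, whose ratio is $1$ because the lengths agree. For $g\in G$, the isometry $\Phi^{-1}\sigma(g)^{-1}\Phi\rho(g)$ commutes with $\rho(G_0)$. It therefore fixes $\Lambda$ pointwise and is trivial. So $\Phi$ is $G$-equivariant.
\end{proof}

\section{Counterexamples over $\mathbb C$, $\mathbb H$ and $\mathbb O$}

Theorem \ref{real} holds for no other rank one symmetric space. Near a complex line, the planes of curvature close to $-1$ all have a definite normal component. This leaves room to enlarge the metric without violating the curvature bound.

\begin{theorem}\label{counter}
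Suppose that $Y$ is not a real hyperbolic space. There are an irreducible convex cocompact action $\rho$ of a free group $G$ on $Y$, and an action $\sigma$ of $G$ on a complete $\CAT$ space $X$, such that $\ell_\rho=\ell_\sigma$ but there is no equivariant isometric embedding $C_\rho\to X$. One can take $X$ to be a Riemannian manifold with convex boundary, with $\dim X=\dim Y$, and $\sigma$ to be free, proper and cocompact.
\end{theorem}

\begin{proof}
\emph{A Fuchsian group.}
Let $D\subset Y$ be a totally geodesic plane of curvature $-4$, and let $q=\dim_\R Y$. Choose $q$ disjoint geodesics in $D$ with $2q$ distinct endpoints. For a generic choice, the common perpendicular segment of the first two contains a point $o$ which lies on no geodesic joining two of the $2q$ endpoints.

Let $G$ be the free group of rank $q$, and let $\rho_0$ send its generators to long transvections of $Y$ along these geodesics. Then $\rho_0$ is a Schottky representation preserving $D$, and its limit set lies near the $2q$ endpoints. So $o\in C_{\rho_0}\subset D$, and some closed ball $B$ of radius $2R$ about $o$ meets no geodesic with both endpoints in $\Lambda_{\rho_0}$. Take $R$ so small that $B$ embeds in $Y/\rho_0(G)$.

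\medskip\noindent\emph{An auxiliary function.}
Let $r$ be the distance to $D$. On $B$ put
\[
\psi=\tfrac12R^2-d(o,\cdot)^2+\lambda r^2 .
\]
At a point of $D$, the form $\Hess r^2$ is twice the orthogonal projection onto the normal space. So its trace on a tangent $2$-plane $P$ of $Y$ is positive unless $P$ is tangent to $D$, and in that case $\sec(P)=-4$. By compactness we can fix $\lambda$ so large that every $2$-plane $P$ at a point of $B\cap D$ satisfies
\begin{equation}\label{alternative}
\sec(P)<-2\qquad\text{or}\qquad\tr_P\Hess\psi>1 .
\end{equation}
Choose $\varepsilon>0$ such that \eqref{alternative} holds on $B\cap\{r\le\varepsilon\}$ and $\lambda\varepsilon^2<R^2/4$.

Let $Q\subset Y/\rho_0(G)$ be a compact neighbourhood of the convex core, lying within distance $\varepsilon$ of it, with smooth strictly convex boundary. Such a neighbourhood is obtained by smoothing $\sinh$ of the distance to the core \cite{GW}. Denote its metric by $g_0$, and identify $B$ with its image in the quotient. On $Q\cap B$ we have $r\le\varepsilon$, so $\psi<0$ there at distance at least $R$ from $o$. Also $\psi(o)>0$. Let $\Sigma$ be the compact set $\{x\in Q\cap B:\psi(x)\ge0\}$.

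\medskip\noindent\emph{An irreducible deformation.}
Conjugate the generators, one at a time, by isometries close to the identity. At each step, move the axis out of the totally geodesic subspace spanned by the preceding axes, as long as that subspace is proper. This produces irreducible representations $\rho$ arbitrarily close to $\rho_0$.

By the Ehresmann--Thurston principle \cite{CEG}, such a $\rho$ is the holonomy of a metric $g_\rho$ on $Q$ which is locally isometric to $Y$, and $g_\rho\to g_0$ smoothly as $\rho\to\rho_0$. For $\rho$ close enough to $\rho_0$, the following hold.
\begin{enumerate}
\item[(i)] The boundary of $Q$ is strictly convex. So the universal cover $\widetilde Q$ develops onto a convex subset of $Y$ containing $C_\rho$, and $\rho$ is convex cocompact.
\item[(ii)] The alternative \eqref{alternative} holds on $\Sigma$ for $g_\rho$, since it is an open condition.
\item[(iii)] No closed geodesic of $g_\rho$ meets $\Sigma$. Otherwise a limit as $\rho\to\rho_0$ would be a complete $g_0$-geodesic in $Q$ meeting $\Sigma$. A lift of it would meet $B$ and have both endpoints in $\Lambda_{\rho_0}$.
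\item[(iv)] The common perpendicular of the axes of the first two generators passes through $\{\psi>0\}$, by continuity.
\end{enumerate}
Fix such a $\rho$.

\medskip\noindent\emph{The new metric.}
Let $\chi(t)=e^{-\mu/t}$ for $t>0$ and $\chi(t)=0$ for $t\le0$. Take $\mu$ so large that $\chi''\ge0$ and $\chi'\ge4\chi$ on the range of $\psi$. For small $\varepsilon'>0$, put $w=\varepsilon'\chi(\psi)$ on $Q\cap B$ and $w=0$ elsewhere. This is a smooth function on $Q$, with $0\le w\le\frac12$ and support in $\Sigma$.

The sectional curvature $\sec'$ of $g'=e^{2w}g_\rho$ is given by
\[
e^{2w}\sec'(P)=\sec(P)-\tr_P\Hess w-|(\nabla w)^\perp|^2 ,
\]
where $(\nabla w)^\perp$ is the component normal to $P$ and the right side is computed with $g_\rho$. Off $\Sigma$ the curvature is unchanged. On $\Sigma$ we use (ii). If $\tr_P\Hess\psi>1$, then $\tr_P\Hess w\ge\varepsilon'\chi'(\psi)\ge4w$, so
\[
e^{2w}\sec'(P)\le-1-4w\le-e^{2w}.
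\]
If $\sec(P)<-2$, then $\sec'(P)\le-1$ once $\varepsilon'$ is small, uniformly in $P$. So $\sec'\le-1$ everywhere. For small $\varepsilon'$ the boundary remains strictly convex. Hence $X=(\widetilde Q,g')$ is a complete $\CAT$ space \cite{ABB,BH}. Let $\sigma$ be the action by deck transformations.

By (iii), the metric is unchanged near every axis of $\rho$. So these lines are also the axes of $\sigma$, and $\ell_\sigma=\ell_\rho$.

An equivariant isometric embedding $C_\rho\to X$ would map each axis onto itself and preserve the distance between the axes of the first two generators. But $g'\ge g_\rho$, and by (iv) the inequality is strict somewhere on the unique $g_\rho$-shortest path between these axes. Their distance is therefore strictly larger in $X$, and no such embedding exists.
\end{proof}

When $Y$ is not real and $\Lambda_\rho\ne\partial Y$, we do not determine exactly which irreducible actions $\rho$ are rigid among all $\CAT$ actions.

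\end{document}
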